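\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Isolated eigenvalues and their sharp splitting for
Schr\"odinger operators on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $(-\Delta)^{M/2}+\cV$ on an arbitrary flat torus
$\R^d/\Gamma$, where $\cV$ is a pseudodifferential operator of order less
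than $M$. We show that, after adding almost any combination of $2d-1$
fixed cosines, most eigenvalues form groups of at most two, separated
from the rest of the spectrum by polynomial gaps. These eigenvalues and
their eigenfunctions are described to all orders. For $-\Delta+V(x)$ the
groups are pairs $\lambda_{\pm\xi}$, $\xi\in\Gamma^*$, and if
$|\widehat V(k)|\lesssim 1/w(|k|)$ for an analytic, Gevrey or more general
weight $w$, then
\[
|\lambda_\xi-\lambda_{-\xi}|=2|\widehat V(2\xi)|
+O\big(|\xi|^{-\beta}/w(2|\xi|)\big)\ ,\qquad \beta>0\ .
\]
The same formula holds for every such $V$, with no cosines added, for
almost every flat metric.
\end{abstract}

\section{Introduction}\label{intro}

Let $\Gamma\subset\R^d$, $d\ge2$, be a lattice of full rank, let $\Gamma^*$
be its dual and put $\T^d_\Gamma:=\R^d/\Gamma$. This paper is about the high
eigenvalues of
\begin{equation}\label{ope}
H:=(-\Delta)^{M/2}+\cV\ ,\qquad M>0\ ,
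\end{equation}
on $L^2(\T^d_\Gamma)$, where $\cV$ has order less than $M$. The main example
is
\begin{equation}\label{sturm}
-\Delta+V(x)\ .
\end{equation}

For generic lattices, Feldman, Kn\"orrer and Trubowitz \cite{FKT90} ($d=2,3$)
and Friedlander \cite{Fri90} (any $d$) showed that most of the free
eigenvalues $|\xi|^2$ persist as pairs of eigenvalues of \eqref{sturm}.
Karpeshina \cite{Kar97} treated generic Floquet conditions, where most
eigenvalues are simple. Bambusi, Langella and Montalto \cite{BLM20} considered
\eqref{ope} on every lattice. To each $\xi$ in a subset of $\Gamma^*$ of
density one they attached a quasimode, and hence an eigenvalue $\lambda_\xi$
with a complete asymptotic expansion. For \eqref{sturm} this gives
\begin{equation}\label{old}
\lambda_\xi-\lambda_{-\xi}=O(|\xi|^{-\infty})\ .
\end{equation}
Building on the block decomposition of Parnovski and Sobolev \cite{PS10}, they
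later obtained asymptotics for the resonant eigenvalues of \eqref{sturm} as
well \cite{BLM22}. The density one result was extended to other integrable
systems in \cite{BL24}.

The results of \cite{BLM20,BLM22,BL24} do not say how many eigenvalues lie
within $O(|\xi|^{-\infty})$ of $\lambda_\xi$. For this reason they do not
identify the eigenfunctions, and they do not give the size of the splitting
\eqref{old}. In dimension one the splitting is the length of a spectral gap.
It is exponentially small for analytic $V$ \cite{Tru77}, and to leading order
it is twice the modulus of a Fourier coefficient of $V$ \cite{KM01,Pos11}. In
higher dimension the closest result on eigenfunctions on a resonant lattice
that we know is due to Wang \cite{Wan11}. On the square two dimensional torus,
and for generic trigonometric polynomials $V$, she proved that multiplicities
are bounded and that all eigenfunctions are localized around finitely many
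frequencies.

Here we answer these questions for most of the spectrum, in every dimension
and on every lattice, at the price of varying $2d-1$ Fourier coefficients of
the perturbation. We prove that the eigenvalues of \eqref{ope} come in
polynomially isolated groups of at most two, and that the quasimodes
approximate the true eigenspaces to all orders. For \eqref{sturm} we replace
\eqref{old} by the asymptotic formula of the abstract. In particular, if $V$ is
analytic in $|\operatorname{Im}x|<\sigma_0$, then
\begin{equation}\label{expo}
\lambda_\xi-\lambda_{-\xi}=O(e^{-2\sigma|\xi|})\qquad\forall\sigma<\sigma_0\ ,
\end{equation}
and this rate is optimal. As far as we know, neither the formula nor
\eqref{expo} was known for $d\geq2$, even for generic lattices. We prove them
in that setting too, with no genericity assumption on $V$.

Several ideas in the proof come from earlier work. The second order term of
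perturbation theory is used to lift degeneracies in \cite{Wan11}. A parameter
is varied to exclude clustering of quasi-eigenvalues by Gomes and Hassell
\cite{GH18}. The choice of $2d-1$ vectors comes from phase retrieval
\cite{BCE06}. Lemma \ref{sparse} is a variant of Bourgain's lemma on chains of
singular sites \cite{Bou98}, see \cite{BM19} for general lattices. The
computation of the splitting uses the $2\times2$ reduction of
\cite{KM01,Pos11}, a Combes--Thomas argument \cite{CT73}, and a discrete form
of the flux formula for double wells \cite{HS84}.

We do not treat the resonant eigenvalues. We also leave open whether
\eqref{expo} holds when both $V$ and $\Gamma$ are prescribed.

Section \ref{main} contains the statements and Section \ref{scheme} an informal
account of the argument. Section \ref{prel} collects some elementary lemmas. In
Section \ref{quasi} we construct quasimodes and separate their
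quasi-eigenvalues. The three theorems are proved in Sections \ref{proof1},
\ref{proof2} and \ref{proof3}.

\section{Main results}\label{main}

We give $\T^d_\Gamma$ total mass one. We write $e_\xi:=e^{\ii\xi\cdot x}$ for
$\xi\in\Gamma^*:=\{\xi:\xi\cdot\Gamma\subset2\pi\Z\}$, and
$f=\sum\widehat f(\xi)e_\xi$. The $L^2$ norm is $\|\cdot\|$ and $B_R$ is the
ball of radius $R$ centered at the origin.

\begin{definition}
A function $v\in C^\infty(\T^d_\Gamma\times\R^d)$ belongs to $S^m_\delta$ if
\[
|\partial_x^{\alpha'}\partial_\xi^\alpha v(x,\xi)|\le
C_{\alpha,\alpha'}(1+|\xi|)^{m-\delta|\alpha|}\qquad\forall\alpha,\alpha'\ .
\]
The operators $f\mapsto\sum_\xi v(x,\xi)\widehat f(\xi)e_\xi$ with
$v\in S^m_\delta$ form the class $OPS^m_\delta$. An operator is called real if
it commutes with complex conjugation.
\end{definition}

This is the class used in \cite{BLM20}: a Weyl symbol $a$ corresponds to
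$\widehat v(k,\xi)=\widehat a(k,\xi+k/2)$. A real Weyl symbol which is even in
$\xi$ gives a real operator. {\bf We assume} that $\cV$ is symmetric and that
\begin{equation}\label{H1}
\cV\in OPS^{M-\fe}_\delta\ ,\qquad 0<\fe\le M\ ,\qquad
\max\{0,1-\fe/3\}<\delta<1\ .
\end{equation}
The condition $\fe\le M$ means that the class contains the potentials.

Fix $k_1,\dots,k_{2d-1}\in\Gamma^*$ such that any $d$ of them are linearly
independent. For instance, $k_j$ may have coordinates $(1,j,\dots,j^{d-1})$ in
a basis of $\Gamma^*$. Put
\begin{equation}\label{Ht}
H_t:=H+t\cdot W\ ,\qquad W_j(x):=2\cos(k_j\cdot x)\ ,\qquad t\in\R^{2d-1}\ .
\end{equation}
Finally set $A:=4d+M+2$, and fix any $\beta,\mu$ with
\[
0<\beta<\delta\ ,\qquad 0<\mu<2\delta+\fe-2\ .
\]

\begin{theorem}\label{maint}
Let $\Gamma$ be any lattice and assume \eqref{H1}. For Lebesgue almost every
$t$ there is a set $\Omega\subset\Gamma^*$ with
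\begin{equation}\label{density}
1-\frac{\sharp(\Omega\cap B_R)}{\sharp(\Gamma^*\cap B_R)}=O(R^{\delta-1})\ ,
\end{equation}
a partition of $\Omega$ into classes of one or two points, and eigenvalues
$\lambda_\xi$, $\xi\in\Omega$, of $H_t$ with the following properties. Below,
$\cC$ is the class of $\xi$.
\begin{itemize}
\item[(i)] The spectral subspace $E_\cC$ associated with
$\{\lambda_\eta\}_{\eta\in\cC}$ has dimension $\sharp\cC$, and the rest of the
spectrum is at distance at least $\frac12|\xi|^{-A}$ from $\lambda_\xi$. The
spaces $E_\cC$ are mutually orthogonal, and they account for all but
$O(R^{d-1+\delta})$ of the eigenvalues below $R^M$.
\item[(ii)] For every $J$,
\[
\lambda_\xi=|\xi|^M+\sum_{j=1}^Jz_j(\xi)+O(|\xi|^{M-\fe-J\mu})\ ,\qquad
z_j(\xi)=O(|\xi|^{M-\fe-(j-1)\mu})\ ,
\]
where the $z_j$ are given by the explicit recursion \eqref{formal}.
\item[(iii)] For every $n$, each normalized $f\in E_\cC$ is at $L^2$ distance
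$O(|\xi|^{-n})$ from the span of the functions
$e^{\ii\eta\cdot x+u_\eta(x)}$, $\eta\in\cC$. Here the $u_\eta$, which depend on
$n$, are the trigonometric polynomials constructed in Section \ref{quasi}, and
$\sup|u_\eta|=O(|\eta|^{2-\fe-\beta})$.
\item[(iv)] If $\cV$ is real, the classes are the pairs $\{\xi,-\xi\}$, one has
$u_{-\xi}=\overline{u_\xi}$, and
$\lambda_\xi-\lambda_{-\xi}=O(|\xi|^{-\infty})$.
\end{itemize}
\end{theorem}

For the operator \eqref{sturm} one can be much more precise.

\begin{definition}
A weight is a function $w(y)=(1+y)^\nu e^{\omega(y)}$, $y\geq0$, where $\nu>d$
and $\omega$ is increasing and concave, with $\omega(0)=0$ and
$\omega(y)/\log y\to\infty$ as $y\to\infty$.
\end{definition}

Examples are $\omega(y)=\sigma y$ (analytic class) and
$\omega(y)=\sigma y^{1/s}$, $s>1$ (Gevrey classes).

\begin{theorem}\label{split}
Let $M=\fe=2$ and $\frac13<\delta<1$, let $\cV$ be the multiplication by a real
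$V\in C^\infty(\T^d_\Gamma)$, and let $t$, $\Omega$ be given by Theorem
\ref{maint}. Then the following holds for $\xi\in\Omega$.
\begin{itemize}
\item[(i)] Every real normalized $f\in E_{\{\xi,-\xi\}}$ satisfies, for some
$\theta\in\R$,
\[
\sup_x\big|f(x)-\sqrt2\cos(\xi\cdot x+\theta)\big|=O(|\xi|^{-\beta})\ .
\]
\item[(ii)] If $w$ is a weight and $\sup_kw(|k|)|\widehat V(k)|<\infty$, then
\begin{equation}\label{formula}
|\lambda_\xi-\lambda_{-\xi}|=2|\widehat V(2\xi)|
+O\Big(\frac{|\xi|^{-\beta}}{w(2|\xi|)}\Big)\ .
\end{equation}
\end{itemize}
\end{theorem}

Instead of the potential, one can vary the metric.

\begin{theorem}\label{metric}
Let $V\in C^\infty(\R^d/2\pi\Z^d)$ be any real function, and let $M=\fe=2$,
$\frac13<\delta<1$. For almost every positive definite matrix $G$, the
conclusions of Theorems \ref{maint} and \ref{split} hold with $t=0$ for the
operator $-\nabla\cdot G\nabla+V$, regarded as an operator \eqref{sturm} with
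$\Gamma^*=G^{1/2}\Z^d$.
\end{theorem}

\begin{remark}
If $|\widehat V(k)|$ is comparable to $1/w(|k|)$ for large $k$, then
\eqref{formula} reads
$|\lambda_\xi-\lambda_{-\xi}|=2|\widehat V(2\xi)|(1+O(|\xi|^{-\beta}))$. In this
case most eigenvalues are simple. This also shows that the exponent in
\eqref{expo} cannot be improved.
\end{remark}

\begin{remark}
Some values of $t$ must be excluded in Theorem \ref{maint}. On the square torus
with $\cV=0$ and $t=0$, every nonzero eigenvalue has multiplicity at least
four.
\end{remark}

\begin{remark}
In the main theorem of \cite{BLM20} (arXiv version) the density is
\eqref{density}, under the stronger assumption $\delta>1-\fe/4$. That theorem
needs no parameter $t$ and allows $\fe>M$. Its coefficients are smooth symbols,
whereas ours are defined on $\Omega$ only. It has no counterpart of the
isolation in (i), of (iii), or of Theorem \ref{split}. For generic lattices the
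stability of pairs goes back to \cite{FKT90,Fri90}, and the main point of
Theorem \ref{metric} is \eqref{formula}.
\end{remark}

\section{Scheme of the proof}\label{scheme}

This section is informal and is not used later. Take $H_t=-\Delta+U$ with
$U=V+t\cdot W$. For nonresonant $\xi$ we look for a quasimode
$e^{\ii\xi\cdot x+u(x)}$. Its quasi-eigenvalue is
\[
Z(\xi)=|\xi|^2+\widehat U(0)+\sum_{k\ne0}
\frac{|k|^2|\widehat U(k)|^2}{(2k\cdot\xi)^2-|k|^4}+\dots\ ,
\]
so that $\partial_{t_j}^2Z(\xi)\approx|k_j|^2/(k_j\cdot\xi)^2$. The numbers
$|k_j\cdot\xi|$ determine $\xi$ up to sign. Hence, for $\eta\neq\pm\xi$, the
difference $Z(\xi)-Z(\eta)$ is strictly convex or concave in some $t_j$, and for
most $t$ it is bounded below by a power of $|\xi|$. The errors have to be
controlled even when $\eta$ is a neighbour of $\xi$. We obtain this from Cauchy
estimates, since the equation for $u$ can be solved for very large complex
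values of the parameters. The resonant eigenvalues need not be studied: they
are few, and each of them can spoil only one of the separated groups.

The splitting is a sum over paths from $\xi$ to $-\xi$ in $\Gamma^*$, in which a
jump $k$ contributes $\widehat U(k)$. The direct jump gives the main term. The
difficulty, absent for $d=1$, is that there may be many other points near the
sphere $|\eta|=|\xi|$, where the denominators are small. Three facts deal with
them. By isolation, the resolvent is polynomially bounded. Any path meets few
such points compared with its length, so the resolvent decays at almost the
same rate as $\widehat U$. Finally, a path through such a point is longer than
the diameter $[\xi,-\xi]$, and the detour more than compensates for the loss in
the rate.

\section{Some preliminary lemmas}\label{prel}

We write $a\lesssim b$ for $a\le Cb$. The constants are independent of the large
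parameter $R$, of the lattice points involved, and of $t$ in a fixed cube.

\begin{lemma}\label{count}
$H_t$ is selfadjoint with discrete spectrum, and the number of its eigenvalues
in $[R^M,(2R)^M)$ is
$\sharp\{\xi\in\Gamma^*:R\le|\xi|<2R\}+O(R^{d-1+\delta})$.
\end{lemma}

\begin{proof}
The matrix element of $\cV+t\cdot W$ between $e_\xi$ and $e_{\xi+k}$ is
$O((1+|\xi|)^{M-\fe}(1+|k|)^{-\infty})$. By Schur's test this operator has
relative bound zero with respect to $(-\Delta)^{M/2}$, and $H_t$ lies between
the Fourier multipliers $|\xi|^M\pm C(1+|\xi|)^{M-\fe}$. By the min-max
principle the error in the count is $O(R^{d-1}(1+R^{1-\fe}))$, and
$1-\fe<\delta$.
\end{proof}

\begin{lemma}\label{phase}
There is $c>0$ such that for all $\xi,\eta\in\R^d$ one has, for some $j$,
\[
\big||k_j\cdot\xi|-|k_j\cdot\eta|\big|\ge c\min\{|\xi-\eta|,|\xi+\eta|\}\ .
\]
\end{lemma}

\begin{proof}
Any $d$ of the $k_j$ form a basis. So, if $c$ is small, for every $y$ at most
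$d-1$ indices satisfy $|k_j\cdot y|<c|y|$. Choose $j$ which is not among them
for $y=\xi-\eta$ nor for $y=\xi+\eta$, and use
$||a|-|b||=\min\{|a-b|,|a+b|\}$.
\end{proof}

\begin{lemma}\label{sparse}
There is $\gamma=\gamma(d)>0$ with the following property. Let $B,\ell\ge1$ and
$\lambda\in\R$. If $\eta_1,\dots,\eta_n\in\Gamma^*$ are distinct,
$||\eta_i|^2-\lambda|\le B$ for all $i$, and
$\sum_i|\eta_{i+1}-\eta_i|\le\ell$, then $n\le C\ell^{1-\gamma}$, where $C$
depends only on $B$ and $\Gamma$.
\end{lemma}

\begin{proof}
Put $\gamma_0=1$ and $\gamma_m=\gamma_{m-1}/(2m(m+1))$. We show by induction
that $n\lesssim\ell^{1-\gamma_m}$ if the affine hull $\mathcal A$ of the points
has dimension at most $m$. The case $m=0$ is trivial. Let
$\dim\mathcal A=m\geq1$ and $\Lambda:=\ell^{1/(2m(m+1))}$. Cut the sequence into
at most $2\ell/\Lambda$ groups of consecutive points, each forming a path of
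length at most $\Lambda$. If no group spans $\mathcal A$, then
$n\lesssim(\ell/\Lambda)\Lambda^{1-\gamma_{m-1}}=\ell^{1-\gamma_m}$.

Otherwise the sequence contains points $y,y+q_1,\dots,y+q_m$ with $q_i$ linearly
independent and $|q_i|\le\Lambda$. Let $o$ be the orthogonal projection of the
origin on $\mathcal A$. Then
\[
2|(y-o)\cdot q_i|=2|y\cdot q_i|\le2B+\Lambda^2\ .
\]
The $m$-dimensional volume spanned by independent vectors of $\Gamma^*$ is
bounded from below, because their exterior product is a nonzero element of a
lattice. Hence the basis dual to $(q_i)$ in their span has vectors of length
$O(\Lambda^{m-1})$, and $|y-o|\lesssim\Lambda^{m+1}$. Since
$|\eta_i-o|^2\le|y-o|^2+2B$, all the points lie in an $m$-dimensional ball of
radius $O(\Lambda^{m+1})$. Thus
$n\lesssim\Lambda^{m(m+1)}=\ell^{1/2}\leq\ell^{1-\gamma_m}$.
\end{proof}

\begin{remark}
For a weight, concavity implies that $\omega$ is subadditive and that
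\begin{equation}\label{concave}
\omega(\theta y)\ge\theta\,\omega(y)\ ,\qquad0\le\theta\le1\ .
\end{equation}
Since $\nu>d$ and one of $|\eta-n|$, $|n-\zeta|$ is at least $|\eta-\zeta|/2$,
subadditivity gives
\begin{equation}\label{conv}
\sum_{n\in\Gamma^*}\frac1{w(|\eta-n|)\,w(|n-\zeta|)}\lesssim
\frac1{w(|\eta-\zeta|)}\ .
\end{equation}
\end{remark}

\section{Quasimodes and separation of the quasi-eigenvalues}\label{quasi}

\subsection{Preliminaries and cutoffs}

From now on $R$ is a large power of $2$. For a small $\epsilon>0$ we put
\begin{gather*}
K:=R^\epsilon\ ,\qquad\rho:=R^\delta K^{-d}\ ,\qquad r:=\rho K^{-3}\ ,\\
\Theta:=R^{M-2}K^2r^2\ ,\qquad
S:=\Theta R^{\fe-M}=R^{2\delta+\fe-2}K^{-2d-4}\ .
\end{gather*}
By \eqref{H1} we have $3\delta+\fe>3$ and $\delta+\fe>1$. So we can fix
$\epsilon$ such that
\begin{equation}\label{eps}
r\ge K\ ,\quad\rho\ge R^\beta\ ,\quad S\ge R^\mu\ ,\quad
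\frac{K^5R}{\rho S}\to0\ ,\quad\frac{KR^{1-\fe}}{\rho}\to0
\end{equation}
as $R\to\infty$. Let $\cK$ be the set of the nonzero $k\in\Gamma^*$ whose
coordinates in a fixed basis of $\Gamma^*$ have modulus at most $K$. The
nonresonant set is
\[
\Omega_R:=\{\xi\in\Gamma^*:\ R+\rho\le|\xi|\le2R-\rho\ ,\ \
|k\cdot\xi|\ge\rho\ \ \forall k\in\cK\}\ .
\]
Each of the $O(K^d)$ conditions removes $O(R^{d-1}\rho)$ points of the annulus,
so that
\begin{equation}\label{cardO}
\sharp\Omega_R=\sharp\{\xi\in\Gamma^*:R\le|\xi|<2R\}+O(R^{d-1+\delta})\ .
\end{equation}

Fix an integer $N\ge\max\{2,M\}$, on which the constants may depend. We use the
Banach algebra norm $\|f\|_N:=\sum(1+|k|)^N|\widehat f(k)|$. Let
$X:=\operatorname{span}\{e_k\}_{k\in\cK}$, let $\Pi$ be the orthogonal projector
on $X$, and write $\langle f\rangle:=\widehat f(0)$. Put $h_0(\xi):=|\xi|^M$ and
let $v$ be a symbol of $\cV+t\cdot W$, so that
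\begin{equation}\label{vbound}
\|\partial_\xi^\alpha v(\cdot,\xi)\|_N\lesssim R^{M-\fe-\delta|\alpha|}
\qquad\text{for }R/2\le|\xi|\le3R\ .
\end{equation}
If $\cV$ is real, then $v(x,\xi)=\overline{v(x,-\xi)}$ for $\xi\in\Gamma^*$.
Averaging the two sides, we may assume this for all $\xi\in\R^d$.

Let $D:=-\ii\nabla$. The function $e^{-u}D^\alpha e^u$ is a sum of products of
derivatives of $u$, with $|\alpha|$ derivatives in total and at least one on
each factor. Therefore
\begin{equation}\label{bell}
\|e^{-u}D^\alpha e^u\|_N\lesssim(Kr)^{|\alpha|}\qquad
\text{for }u\in X,\ \|u\|_N\le r\ .
\end{equation}
For a symbol $a$ we define
\[
\cT_\xi[a](u):=\sum_{|\alpha|\le N}\frac1{\alpha!}\,
\partial_\xi^\alpha a(x,\xi)\,e^{-u}D^\alpha e^u\ .
\]
Write $\cT_\xi[h_0](u)=h_0(\xi)+L_\xi u+Q_\xi(u)$, where $Q_\xi$ collects the
terms of degree at least two in $u$. The operator $L_\xi$ is the Fourier
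multiplier with symbol
\[
l_\xi(k):=\sum_{1\le|\alpha|\le N}\frac{\partial^\alpha h_0(\xi)}{\alpha!}
k^\alpha=M|\xi|^{M-2}k\cdot\xi+O(R^{M-2}K^2)\ ,\qquad k\in\cK\ .
\]
Since $\rho\ge K^4$, we have
\begin{equation}\label{div}
|l_\xi(k)|\gtrsim R^{M-2}|k\cdot\xi|\geq R^{M-2}\rho\ ,\qquad
\xi\in\Omega_R,\ k\in\cK\ .
\end{equation}

\subsection{The construction of the quasimodes}

Fix $j\in\{1,\dots,2d-1\}$. We introduce two complex parameters $s,\tau$, put
$F_\xi(u,s):=Q_\xi(u)+s\cT_\xi[v](u)$, and consider the system
\begin{equation}\label{fix}
u=-L_\xi^{-1}\Pi\big(F_\xi(u,s)+\tau W_j\big)\ ,\qquad
y=\langle F_\xi(u,s)\rangle\ ,\qquad u\in X\ .
\end{equation}
The operator $H_t$ corresponds to $s=1$, $\tau=0$.

\begin{lemma}\label{contr}
Let $\xi\in\Omega_R$ and $\rho\le p\le|k_j\cdot\xi|$. On the polydisc
\begin{equation}\label{poly}
|s|\le S\ ,\qquad|\tau|\le R^{M-2}p\,r/K\ ,
\end{equation}
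the system \eqref{fix} has a unique solution $(u_\xi,y_\xi)$ with
$\|u_\xi\|_N\le r/2$. It is holomorphic in $(s,\tau)$, vanishes at $s=\tau=0$,
and satisfies $\|u_\xi\|_N\lesssim r/K$, $|y_\xi|\lesssim\Theta$. If also
$\eta\in\Omega_R$ and $p\le|k_j\cdot\eta|$, then on \eqref{poly}
\begin{equation}\label{lip}
|y_\xi-y_\eta|\lesssim\kappa\,\Theta\ ,\qquad\kappa:=K|\xi-\eta|/\rho\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|u\|_N\le r$. Since $Kr\le R^\delta$, \eqref{vbound} and \eqref{bell} give
$\|Q_\xi(u)\|_N\lesssim R^{M-2}(Kr)^2=\Theta$ and
$\|\cT_\xi[v](u)\|_N\lesssim R^{M-\fe}$. Hence
\begin{equation}\label{Fbound}
\|F_\xi(u,s)\|_N\lesssim\Theta\ .
\end{equation}
By \eqref{div},
\[
\|L_\xi^{-1}\Pi F_\xi\|_N\lesssim\frac{\Theta}{R^{M-2}\rho}=\frac rK\ ,\qquad
\|L_\xi^{-1}\tau W_j\|_N\lesssim\frac{|\tau|}{R^{M-2}p}\le\frac rK\ .
\]
So the right hand side $\Phi_\xi(u)$ of the first equation in \eqref{fix} is
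holomorphic and $O(r/K)$ on the ball of radius $r$. By the Cauchy estimates, on
the ball of radius $r/2$ the maps $\Phi_\xi$ and $F_\xi$ have Lipschitz
constants $O(1/K)$ and $O(\Theta/r)$. The contraction principle gives everything
except \eqref{lip}.

For $\kappa\ge1$, \eqref{lip} follows from $|y_\xi|,|y_\eta|\lesssim\Theta$. Let
$\kappa<1$. The segment $[\xi,\eta]$ then lies in the region of \eqref{vbound}.
The mean value theorem, applied to the coefficients of $\cT$, gains a factor
$|\xi-\eta|R^{-\delta}\le\kappa$, and so
$\|F_\xi(u,s)-F_\eta(u,s)\|_N\lesssim\kappa\Theta$. Moreover
$|l_\xi(k)-l_\eta(k)|\lesssim R^{M-2}K|\xi-\eta|$ for $k\in\cK$, whence by
\eqref{div}
\[
|l_\xi(k)^{-1}-l_\eta(k)^{-1}|\lesssim\kappa\,|l_\xi(k)|^{-1}\ .
\]
Therefore $\|\Phi_\xi(u)-\Phi_\eta(u)\|_N\lesssim\kappa r/K$. The same bound
follows for $u_\xi-u_\eta$, and \eqref{lip} is a consequence of the estimates on
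$F$.
\end{proof}

From now on $u_\xi$ denotes the solution at $s=1$, $\tau=0$, and
\[
Z_N(\xi):=|\xi|^M+y_\xi(1,0)\ ,\qquad\varphi_\xi:=e^{\ii\xi\cdot x+u_\xi}\ .
\]
The Schwarz lemma in the variable $s$ gives
\begin{equation}\label{small}
\|u_\xi\|_N\lesssim\frac r{KS}=\frac{R^{2-\fe}}\rho\ ,\qquad
\big|Z_N(\xi)-|\xi|^M\big|\lesssim\frac\Theta S=R^{M-\fe}\ .
\end{equation}
If $\cV$ is real, uniqueness implies $u_{-\xi}=\overline{u_\xi}$ and
$Z_N(-\xi)=\overline{Z_N(\xi)}$.

\begin{lemma}\label{resid}
For $\xi\in\Omega_R$,
\[
\|(H_t-\re Z_N(\xi))\varphi_\xi\|\lesssim R^{M+d}K^{-N}\|\varphi_\xi\|\ .
\]
If $\eta\in\Omega_R$ and $|\xi-\eta|\ge R$, then
$|\langle\varphi_\xi,\varphi_\eta\rangle|=o(1)\|\varphi_\xi\|\|\varphi_\eta\|$.
\end{lemma}

\begin{proof}
Let $f:=e^{u_\xi}$ and $h:=h_0+v$. By \eqref{bell},
$|D^\alpha f|\lesssim(Kr)^{|\alpha|}|f|$ pointwise, so that
$\|f\|_{H^m}\lesssim(Kr)^m\|f\|$ for each integer $m$. For $m=1$ this shows that
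the part of $f$ with frequencies $|k|\ge R/2$ has norm $o(\|f\|)$, which proves
the second claim.

One has $H_t\varphi_\xi=e_\xi\sum_kh(x,\xi+k)\widehat f(k)e_k$. Replace
$h(x,\xi+k)$ by its Taylor polynomial of degree $N$ in $k$. The remainder is
$O(R^M(|k|/R^\delta)^{N+1})$. For $|k|\le R/2$ this is Taylor's formula, and for
$|k|>R/2$ each term separately obeys the bound. The resulting error is, uniformly
in $x$,
\[
\lesssim R^{M-\delta(N+1)}\|f\|_{H^{N+1+d}}\lesssim R^{M+d}K^{-N}\|f\|\ .
\]
The Taylor polynomial produces $\varphi_\xi\cT_\xi[h](u_\xi)$. By \eqref{fix},
$\cT_\xi[h](u_\xi)-Z_N(\xi)$ is the part of $F_\xi(u_\xi,1)$ with frequencies
outside $\cK\cup\{0\}$. By \eqref{Fbound} it is $O(K^{-N}\Theta)$ uniformly in
$x$, and $\Theta\le R^M$. Finally, as $H_t$ is selfadjoint, replacing $Z_N$ by
its real part does not increase the norm of the error.
\end{proof}

We now define coefficients which do not depend on $N$. For $\xi\in\Omega_R$
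consider a formal series $u=\sum_{m\ge1}s^mu_m$, $u_m\in X$, and require that the
Fourier coefficients with index in $\cK\cup\{0\}$ of
\begin{equation}\label{formal}
e^{-\ii\xi\cdot x-u}\big((-\Delta)^{M/2}+s(\cV+t\cdot W)\big)
e^{\ii\xi\cdot x+u}-|\xi|^M-\sum_{m\ge1}s^mz_m(\xi)
\end{equation}
vanish. At order $m$ this determines $z_m$ and $u_m$ from the previous terms,
the divisors being $|\xi+k|^M-|\xi|^M$, $k\in\cK$. These obey the lower bound
\eqref{div}. For example,
\[
z_1(\xi)=\widehat v(0,\xi)\ ,\qquad
z_2(\xi)=-\sum_{k\in\cK}\frac{|\widehat v(k,\xi)|^2}{|\xi+k|^M-|\xi|^M}\ .
\]

\begin{lemma}\label{expan}
One has $|z_m(\xi)|\lesssim R^{M-\fe-(m-1)\mu}$. For each $J$ there is $N(J)$ such
that, for $N\ge N(J)$,
\[
Z_N(\xi)=|\xi|^M+\sum_{m=1}^Jz_m(\xi)+O(R^{M-\fe-J\mu})\ .
\]
\end{lemma}

\begin{proof}
Write $y_\xi(s,0)=\sum_{m\geq1}z_m^{(N)}s^m$. By the Cauchy estimates,
$|z_m^{(N)}|\le C\Theta S^{-m}=CR^{M-\fe}S^{1-m}$, with $C$ independent of $m$.
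The $z_m^{(N)}$ obey the recursion \eqref{formal} with $h_0$ and $v$ replaced by
their Taylor polynomials at $\xi$. Up to order $m$, the symbols are evaluated only
at points $\xi+k$ with $|k|\lesssim mK$. There the replacement changes them by
$O(R^MK^{-N})$ in the norm $\|\cdot\|_0$. The symbols themselves and the inverse
divisors are $O(R^{M+2})$. By induction,
$|z_m-z_m^{(N)}|\lesssim R^{C_m}K^{-N}$, with an exponent $C_m$ depending only on
$m$ and $M$. It remains to take $N$ large and to use $S\ge R^\mu$.
\end{proof}

\subsection{Measure estimates}

\begin{proposition}\label{sep}
Fix $N$. For almost every $t$ and all $R\ge R_0(t)$,
\begin{equation}\label{sepeq}
|\re Z_N(\xi)-\re Z_N(\eta)|>4R^{-A}
\end{equation}
whenever $\xi,\eta\in\Omega_R$ are distinct and $|\xi+\eta|\ge R/2$.
\end{proposition}

\begin{proof}
Let $t$ vary in a fixed cube and fix such a pair $\xi,\eta$. Note that
$|\xi-\eta|\gtrsim1$ and $|\xi+\eta|\ge|\xi-\eta|/8$. Let $c_1>0$ be a small
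constant, to be chosen below.

\smallskip\noindent
{\it First case: $||\xi|-|\eta||\ge c_1|\xi-\eta|$.} Then
$||\xi|^M-|\eta|^M|\gtrsim R^{M-1}|\xi-\eta|$. By \eqref{lip}, the Schwarz lemma
and \eqref{eps},
\[
|y_\xi(1,0)-y_\eta(1,0)|\lesssim\kappa\Theta/S=o(R^{M-1}|\xi-\eta|)\ .
\]
Hence \eqref{sepeq} holds for all $t$ in the cube, if $R$ is large.

\smallskip\noindent
{\it Second case: $||\xi|-|\eta||<c_1|\xi-\eta|$.} Choose $k=k_j$ by Lemma
\ref{phase}. Exchanging $\xi$ and $\eta$ if necessary, we have
\[
p:=|k\cdot\xi|<q:=|k\cdot\eta|\ ,\qquad q-p\gtrsim|\xi-\eta|\ .
\]
Put $g_\xi(s):=\partial_\tau^2y_\xi(s,0)$. Since $\cT_\xi[W_j](u)=W_j$, at $s=1$
the parameter $\tau$ is just an increment of $t_j$. Thus
$\partial_{t_j}^2Z_N(\xi)=g_\xi(1)$. By \eqref{lip} and the Cauchy estimate in
$\tau$, for $|s|\le S$ we have
$|g_\xi(s)-g_\eta(s)|\lesssim\kappa K^4R^{2-M}p^{-2}$. The Cauchy estimate in $s$
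and \eqref{eps} then give
\begin{equation}\label{g10}
(g_\xi-g_\eta)(1)-(g_\xi-g_\eta)(0)
=O\Big(\frac{\kappa K^4R^{2-M}}{Sp^2}\Big)
=o\Big(\frac{R^{1-M}|\xi-\eta|}{p^2}\Big)\ .
\end{equation}

We compute $g_\xi(0)$. For $s=0$ the solution of \eqref{fix} is
$u=-\tau L_\xi^{-1}W_j+O(\tau^2)$. The quadratic part of $Q_\xi(u)$ is
$\frac12L_\xi(u^2)-uL_\xi u$, whose average is $-\langle uL_\xi u\rangle$. Hence
\[
g_\xi(0)=-2\Big(\frac1{l_\xi(k)}+\frac1{l_\xi(-k)}\Big)
=\frac{4\,l_{\rm e}}{l_{\rm o}^2-l_{\rm e}^2}\ ,
\]
where the odd and even parts of $l_\xi(k)$ in $k$ are
\begin{align*}
l_{\rm o}&=M|\xi|^{M-2}k\cdot\xi+O(R^{M-3})\ ,\\
l_{\rm e}&=\tfrac M2|\xi|^{M-2}\big(|k|^2+(M-2)(k\cdot\xi)^2|\xi|^{-2}\big)
+O(R^{M-4})\ .
\end{align*}
As $\rho\leq p\lesssim R$, we obtain
\[
g_\xi(0)=\frac2M\Big(\frac{|k|^2|\xi|^{2-M}}{p^2}+(M-2)|\xi|^{-M}\Big)
+O\Big(\frac{R^{2-M}}{p^4}\Big)\ ,
\]
and likewise for $\eta$, with $q$ in place of $p$. Set
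$Y:=R^{2-M}(q-p)/(p^2q)$. Since $p^{-2}-q^{-2}\ge(q-p)/(p^2q)$,
\begin{equation}\label{g0}
g_\xi(0)-g_\eta(0)\ge cY-Cc_1\frac{R^{1-M}|\xi-\eta|}{p^2}
-C\frac{R^{2-M}}{p^4}\ ,
\end{equation}
with $c,C>0$ independent of $c_1$. From $q\lesssim R$ we get
$Y\gtrsim R^{1-M}|\xi-\eta|p^{-2}$, and from $q-p\gtrsim1$ we get
$Y\gtrsim R^{2-M}p^{-3}$. So, for $c_1$ small and $R$ large, the first term of
\eqref{g0} dominates the other two and the error \eqref{g10}. Therefore
\[
\partial_{t_j}^2\re\big(Z_N(\xi)-Z_N(\eta)\big)\gtrsim Y\gtrsim R^{-M-1}
\]
on the whole cube.

A function on an interval with second derivative at least $m$ has modulus at
most $\varepsilon$ on a set of measure $O(\sqrt{\varepsilon/m})$. By Fubini's
theorem, \eqref{sepeq} fails for our pair on a set of measure
$O(R^{(M+1-A)/2})$. There are $O(R^{2d})$ pairs, so the total measure is
$O(R^{-1/2})$. This is summable over dyadic $R$, and the Borel--Cantelli lemma
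concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{maint}}\label{proof1}

By Lemmas \ref{resid} and \ref{expan} there is $N_0$ such that, for every
$N\ge N_0$,
\[
Z_N-Z_{N_0}=O(R^{-A-1})\ ,\qquad
\varepsilon_N:=R^{M+d}K^{-N}\le R^{-A-1}\ .
\]
Take $t$ in the set of full measure given by Proposition \ref{sep} for $N=N_0$,
and let $R$ be large. For $\xi\in\Omega_R$ let $I_\xi$ be the closed interval
with center $\re Z_{N_0}(\xi)$ and radius $R^{-A}$. By \eqref{small} and
\eqref{eps}, it is contained in $[R^M,(2R)^M)$.

If $\eta\ne\xi$ and $I_\eta$ meets $I_\xi$, then $|\xi+\eta|<R/2$ by
\eqref{sepeq}. For a given $\xi$ there is at most one such $\eta$. Indeed, two of
them would satisfy $|\eta+\eta'|\ge R$, and the centers of their intervals would
be at distance at most $4R^{-A}$, against \eqref{sepeq}. Thus $\Omega_R$ splits
into classes $\cC$ of one or two points, and the sets
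$I_\cC:=\bigcup_{\xi\in\cC}I_\xi$ are disjoint. The two points of a class are at
distance at least $R$. If $\cV$ is real, then $I_\xi=I_{-\xi}$ and the classes
are the pairs $\{\xi,-\xi\}$.

Let $P$ be the spectral projector of $H_t$ on $I_\cC$, and let $N\ge N_0$. By
Lemma \ref{resid} and the spectral theorem, the functions
$\phi_\xi:=\varphi_\xi/\|\varphi_\xi\|$, $\xi\in\cC$, satisfy
\begin{equation}\label{proj}
\|(1-P)\phi_\xi\|\lesssim R^A\varepsilon_N\ ,\qquad
\|(H_t-\re Z_N(\xi))P\phi_\xi\|\lesssim\varepsilon_N\ ,
\end{equation}
and the Gram matrix of the $P\phi_\xi$ is the identity up to $o(1)$. In
particular $I_\cC$ contains at least $\sharp\cC$ eigenvalues. Call $\cC$ regular
if it contains exactly $\sharp\cC$. By Lemma \ref{count} and \eqref{cardO}, the
number of eigenvalues in $[R^M,(2R)^M)$ exceeds $\sharp\Omega_R$ by
$O(R^{d-1+\delta})$. Hence only $O(R^{d-1+\delta})$ classes are not regular, and
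only $O(R^{d-1+\delta})$ of these eigenvalues do not come from a regular class.
We define $\Omega$ as the union of the regular classes over all large dyadic
$R$. Summing over $R$ we obtain \eqref{density} and the last claim of (i).

Let $\cC$ be regular and put $E_\cC:=\operatorname{Ran}P$. The $P\phi_\xi$ form
an almost orthonormal basis of $E_\cC$. So (iii) follows from \eqref{proj} and
\eqref{small}, by taking $N$ large. In this basis the matrix of $H_t$ is
$\operatorname{diag}(\re Z_N(\xi))+O(\varepsilon_N)$. By Gershgorin's theorem,
its eigenvalues coincide with the numbers $\re Z_N(\xi)$, $\xi\in\cC$, up to
$O(\varepsilon_N)$. For $N=N_0$ this gives the isolation in (i). For real $\cV$
and arbitrary $N$ it gives (iv).

It remains to label the eigenvalues independently of $N$. Let $Z(\xi)$ be the sum
of $|\xi|^M+\sum z_m(\xi)$ truncated at an order which tends to infinity with
$R$, so slowly that $Z$ has the expansion in (ii). Label the eigenvalues in
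$I_\cC$ so that they are ordered as the numbers $\re Z(\xi)$, $\xi\in\cC$. By
Lemma \ref{resid}, $\operatorname{Im}Z_N=O(\varepsilon_N)$, since its proof
bounds $\|(H_t-Z_N(\xi))\varphi_\xi\|$. Lemma \ref{expan} then gives
$\lambda_\xi-Z(\xi)=O(R^{-\infty})$, which is (ii).
\qed

\section{Proof of Theorem \ref{split}}\label{proof2}

Fix $\xi\in\Omega\cap\Omega_R$, and write $U:=V+t\cdot W$,
$E:=E_{\{\xi,-\xi\}}$. By \eqref{small}, $\varphi_\xi=e_\xi(1+O(R^{-\beta}))$
uniformly in $x$.

We start with (i). By Theorem \ref{maint}, a real normalized $f\in E$ can be
written as $f=\re(c\varphi_\xi)+g$, with $\|g\|\lesssim R^{-n}$ and
$|c|=\sqrt2+O(R^{-\beta})$. By elliptic regularity and \eqref{bell},
$\|g\|_{H^{2d}}\lesssim R^{2d}$. Hence
$\sup|g|\lesssim\|g\|_{H^d}\lesssim R^{d-n/2}$, and (i) follows on taking $n$
large.

The rest of the section is devoted to (ii). For large $R$ we have
$\widehat U(2\xi)=\widehat V(2\xi)$, and $|\widehat U(k)|\lesssim1/w(|k|)$. Let
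$\lambda^-\le\lambda^+$ be the two eigenvalues $\lambda_{\pm\xi}$ and let
$\lambda\in[\lambda^-,\lambda^+]$. We know that $\lambda=|\xi|^2+O(1)$ and
$\lambda^+-\lambda^-=O(R^{-\infty})$. We will often use that
$e^{-c\,\omega(R^{c'})}=O(R^{-\infty})$ for all $c,c'>0$.

\subsection{Reduction to a $2\times2$ matrix}

Let $P$ and $P_0$ be the orthogonal projectors on $E$ and on
$\operatorname{span}\{e_{\pm\xi}\}$, and let $P_0^\perp:=1-P_0$. By Theorem
\ref{maint} (iii), $\|P-P_0\|\lesssim R^{-\beta}$.

\begin{lemma}\label{inv}
The operator $P_0^\perp(H_t-\lambda)P_0^\perp$ is invertible on
$\operatorname{Ran}P_0^\perp$, with inverse of norm $O(R^A)$.
\end{lemma}

\begin{proof}
Let $P_0f=0$ and write $(H_t-\lambda)f=g+g_0$, with $P_0g=0$ and $P_0g_0=g_0$.
Since $\|P(H_t-\lambda)f\|\le(\lambda^+-\lambda^-)\|f\|$, we have
\[
\|g_0\|\le2\|Pg_0\|\le2\|g\|+O(R^{-\infty})\|f\|\ .
\]
By isolation, $\|f\|\le2\|(1-P)f\|\lesssim R^A\|g+g_0\|$. Therefore
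$\|f\|\lesssim R^A\|g\|$. This suffices, as the operator is selfadjoint.
\end{proof}

Hence there are unique functions $\psi_\pm=\psi_\pm(\lambda)$ with
\[
P_0\psi_\pm=e_{\pm\xi}\ ,\qquad P_0^\perp(H_t-\lambda)\psi_\pm=0\ ,
\]
and $\psi_-=\overline{\psi_+}$. Define the real number $a(\lambda)$ and the
complex number $b(\lambda)$ by
\[
(H_t-\lambda)\psi_+=a(\lambda)e_\xi+b(\lambda)e_{-\xi}\ .
\]

\begin{lemma}\label{two}
$\lambda^+-\lambda^-=\big(|b(\lambda^-)|+|b(\lambda^+)|\big)
\big(1+O(R^{-2\beta})\big)$.
\end{lemma}

\begin{proof}
Take $f\in E$ with $P_0f=e_\xi$. Then $\|f-e_\xi\|\lesssim R^{-\beta}$ and
$\|(H_t-\lambda)f\|=O(R^{-\infty})$. Lemma \ref{inv}, applied to $f-\psi_+$, gives
$\|\psi_+-e_\xi\|\lesssim R^{-\beta}$.

The Schur complement of $H_t-\lambda$ on $\operatorname{Ran}P_0$ is the Hermitian
matrix with diagonal entries $a,a$ and off-diagonal entries $b,\bar b$. Its kernel
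has the same dimension as that of $H_t-\lambda$. If $\lambda^-=\lambda^+$, the
matrix vanishes and there is nothing more to prove. Let $\lambda^-<\lambda^+$.
The derivative of the matrix in $\lambda$ is minus the Gram matrix of
$\psi_\pm$. So its eigenvalues $a\pm|b|$ are strictly decreasing, and
$a'=-\|\psi_+\|^2=-1+O(R^{-2\beta})$. Necessarily $a-|b|$ vanishes at $\lambda^-$
and $a+|b|$ vanishes at $\lambda^+$. Thus
$|b(\lambda^-)|+|b(\lambda^+)|=a(\lambda^-)-a(\lambda^+)$, and the claim follows.
\end{proof}

Since $\rho\ge R^\beta$, formula \eqref{formula} will follow from
\begin{equation}\label{goal}
b(\lambda)=\widehat U(-2\xi)+O\Big(\frac1{\rho\,w(2|\xi|)}\Big)\ ,\qquad
\lambda\in[\lambda^-,\lambda^+]\ .
\end{equation}

\subsection{Reduction to the singular sites}

For a large constant $B$ put
\[
\Sigma:=\{\eta\in\Gamma^*:||\eta|^2-\lambda|\le B\}\ \subset\
\Sigma_\rho:=\{\eta\in\Gamma^*:||\eta|^2-\lambda|<\rho\}\ .
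\]
Both sets contain $\pm\xi$ and have $O(R^d)$ elements. For $k\in\cK$ one has
$||\pm\xi+k|^2-|\xi|^2|\ge2\rho-O(K^2)$. Therefore
\begin{equation}\label{far}
|\eta-\xi|\gtrsim K\ \ \forall\eta\in\Sigma_\rho\setminus\{\xi\}\ ,\qquad
|\eta+\xi|\gtrsim K\ \ \forall\eta\in\Sigma_\rho\setminus\{-\xi\}\ .
\end{equation}
The next lemma measures the detour made by a path which touches the sphere.

\begin{lemma}\label{detour}
If $\eta,\zeta\in\Sigma_\rho$ and $\eta\cdot\xi\ge0\ge\zeta\cdot\xi$, then
\[
\omega(2|\xi|)\le\omega(|\eta-\zeta|)
+\tfrac34\omega(|\eta-\xi|)+\tfrac34\omega(|\zeta+\xi|)\ .
\]
\end{lemma}

\begin{proof}
Let $\ell:=|\eta-\xi|$. We have $||\eta|^2-|\xi|^2|\le2\rho$ and
$\ell^2\le2|\xi|^2+2\rho$. If $\eta\ne\xi$, then by \eqref{far}
\[
\frac{(\xi-\eta)\cdot\xi}{|\xi|}=\frac{\ell^2+|\xi|^2-|\eta|^2}{2|\xi|}
\le\Big(\frac1{\sqrt2}+o(1)\Big)\ell\le\frac34\ell\ .
\]
For $\eta=\xi$ the bound is trivial. In the same way
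$(\zeta+\xi)\cdot\xi/|\xi|\le\frac34|\zeta+\xi|$. Projecting the identity
$2\xi=(\xi-\eta)+(\eta-\zeta)+(\zeta+\xi)$ on the direction of $\xi$, we get
\[
2|\xi|\le|\eta-\zeta|+\tfrac34|\eta-\xi|+\tfrac34|\zeta+\xi|\ .
\]
If $|\eta-\zeta|\ge2|\xi|$ the claim is obvious. Otherwise the three distances are
at most $2|\xi|$. It is then enough to multiply by $\omega(2|\xi|)/(2|\xi|)$ and
to use \eqref{concave}.
\end{proof}

For $B$ large, the restriction of $H_t-\lambda$ to the Fourier modes outside
$\Sigma$ is invertible by a Neumann series. Let $T$ be the Schur complement of
$H_t-\lambda$ on $\ell^2(\Sigma)$. It is a Hermitian matrix, and for
$\eta\ne\zeta$
\[
T_{\zeta\eta}=\widehat U(\zeta-\eta)+\sum_{m\ge1}(-1)^m
\sum_{n_1,\dots,n_m\notin\Sigma}
\frac{\widehat U(\zeta-n_m)\cdots\widehat U(n_2-n_1)\widehat U(n_1-\eta)}
{(|n_m|^2-\lambda)\cdots(|n_1|^2-\lambda)}\ .
\]
By \eqref{conv}, the term of order $m$ is $O((C/B)^m/w(|\zeta-\eta|))$. We fix $B$
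such that $C/B\le1/2$, and obtain
\begin{equation}\label{Tdecay}
|T_{\zeta\eta}|\lesssim1/w(|\zeta-\eta|)\le e^{-\omega(|\zeta-\eta|)}\ ,\qquad
\eta\ne\zeta\ .
\end{equation}
Summing over all the variables except $n_1$, we also get
\[
|T_{-\xi,\xi}-\widehat U(-2\xi)|\lesssim\sum_{n\notin\Sigma}
\frac1{w(|n+\xi|)\,||n|^2-\lambda|\,w(|n-\xi|)}\ .
\]
By \eqref{conv}, the points $n\notin\Sigma_\rho$ contribute
$O(1/(\rho w(2|\xi|)))$. If $n\in\Sigma_\rho\setminus\Sigma$, we apply Lemma
\ref{detour} to the pair $(n,-\xi)$ or to the pair $(\xi,n)$, according to the
sign of $n\cdot\xi$. By \eqref{far}, the corresponding term is
$O(R^{-\infty})e^{-\omega(2|\xi|)}$. Hence
\begin{equation}\label{direct}
T_{-\xi,\xi}=\widehat U(-2\xi)+O\Big(\frac1{\rho\,w(2|\xi|)}\Big)\ .
\end{equation}

\subsection{Decay along the sphere}

Let $\chi_\pm$ be the restriction of $\widehat\psi_\pm$ to $\Sigma$. Then
$\chi_\pm(\pm\xi)=1$ and $\chi_\pm(\mp\xi)=0$. Moreover $T\chi_\pm$ vanishes on
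$\Sigma':=\Sigma\setminus\{\pm\xi\}$, and $(T\chi_+)(-\xi)=b(\lambda)$.

\begin{lemma}\label{agmon}
For all $\eta\in\Sigma$ one has
$|\chi_\pm(\eta)|\le e^{-\frac78\omega(|\eta\mp\xi|)}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $\chi_+$. Let $L:=K^{\gamma/2}$, with $\gamma$
as in Lemma \ref{sparse}. Define the cost of a path in $\Sigma$ as the sum of the
lengths of those steps which are longer than $L$. Let $\Lambda(\eta)$ be the
minimal cost of a path from $\xi$ to $\eta$. It is attained on a path with no
repeated points. If $\eta\ne\xi$, such a path has length
$\ell\ge|\eta-\xi|\gtrsim K$. By Lemma \ref{sparse}, its short steps have total
length
\[
\lesssim L\ell^{1-\gamma}\lesssim K^{-\gamma/2}\ell\ .
\]
Hence $\Lambda(\eta)\ge(1-o(1))|\eta-\xi|$. By \eqref{concave} and subadditivity,
the function $\Psi:=\frac9{10}\omega\circ\Lambda$ satisfies $\Psi(\xi)=0$,
\[
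\Psi(\eta)\ge\tfrac78\omega(|\eta-\xi|)\ ,\qquad
|\Psi(\eta)-\Psi(\zeta)|\le\tfrac9{10}\omega(|\eta-\zeta|)\ ,
\]
and $\Psi(\eta)=\Psi(\zeta)$ whenever $|\eta-\zeta|\le L$.

Let $T'$ be the restriction of $T$ to $\Sigma'$. It is the Schur complement on
$\ell^2(\Sigma')$ of the operator of Lemma \ref{inv}. So $T'^{-1}$ is a block of
the inverse of that operator, and $\|T'^{-1}\|\lesssim R^A$. The entries of
$e^\Psi T'e^{-\Psi}-T'$ vanish if $|\eta-\zeta|\le L$, and by \eqref{Tdecay} the
others are $O(e^{-\omega(L)/10})$. This matrix thus has norm $O(R^{-\infty})$, and
\[
\|e^\Psi T'^{-1}e^{-\Psi}\|\lesssim R^A\ .
\]
On $\Sigma'$ we have $\chi_+=-T'^{-1}(T_{\eta\xi})_{\eta\in\Sigma'}$. By
\eqref{Tdecay} and \eqref{far}, $e^{\Psi(\eta)}|T_{\eta\xi}|=O(R^{-\infty})$.
Therefore $e^\Psi|\chi_+|\le1$ on $\Sigma'$ for large $R$. At $\pm\xi$ the claim
is trivial.
\end{proof}

\subsection{The flux formula}

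Let $\Sigma_+:=\{\eta\in\Sigma:\eta\cdot\xi\ge0\}$ and
$\Sigma_-:=\Sigma\setminus\Sigma_+$. On $\Sigma_-$ the functions $T\chi_\pm$ are
supported at $-\xi$. Hence
\[
\sum_{\zeta\in\Sigma_-}\overline{\chi_-(\zeta)}\,(T\chi_+)(\zeta)=b(\lambda)\ ,
\qquad
\sum_{\zeta\in\Sigma_-}\overline{(T\chi_-)(\zeta)}\,\chi_+(\zeta)=0\ .
\]
We subtract these identities. The terms with both indices in $\Sigma_-$ cancel,
and we are left with
\begin{equation}\label{flux}
b(\lambda)=\sum_{\eta\in\Sigma_+,\ \zeta\in\Sigma_-}
\Big(\overline{\chi_-(\zeta)}\,T_{\zeta\eta}\,\chi_+(\eta)
-\overline{\chi_-(\eta)}\,T_{\eta\zeta}\,\chi_+(\zeta)\Big)\ .
\end{equation}
For $(\eta,\zeta)=(\xi,-\xi)$ the first product is $T_{-\xi,\xi}$. For any other
pair, \eqref{Tdecay} and Lemmas \ref{agmon} and \ref{detour} bound it by a
constant times
\[
e^{-\omega(2|\xi|)}\,e^{-\frac18(\omega(|\eta-\xi|)+\omega(|\zeta+\xi|))}\ ,
\]
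which is $O(R^{-\infty})e^{-\omega(2|\xi|)}$ by \eqref{far}. For the second
product, note that $|\eta+\xi|$ and $|\zeta-\xi|$ are at least
$\sqrt2|\xi|-o(1)\ge\frac7{10}\cdot2|\xi|$. By Lemma \ref{agmon} and
\eqref{concave}, this product is
\[
O\big(e^{-\frac{49}{40}\omega(2|\xi|)}\big)
=O(R^{-\infty})e^{-\omega(2|\xi|)}\ .
\]
The sum \eqref{flux} has $O(R^{2d})$ terms, so that
$b(\lambda)=T_{-\xi,\xi}+O(R^{-\infty})/w(2|\xi|)$. Together with \eqref{direct}
this proves \eqref{goal}, and hence the theorem.
\qed

\section{Proof of Theorem \ref{metric}}\label{proof3}

In Sections \ref{proof1} and \ref{proof2} the choice of $t$ entered only through
\eqref{sepeq} with $N=N_0$. So it is enough to prove \eqref{sepeq} with $t=0$, for
almost every $G$ and all large $R$.

We identify $\Gamma^*$ with $\Z^d$ by means of the basis formed by the columns of
$G^{1/2}$, and we use this basis in the definition of $\cK$. Then
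$h_0(\xi)=\xi\cdot G\xi$, and $\cK$ does not depend on $G$. Let $G$ vary in a
compact set of positive definite matrices, on which all the constants of Section
\ref{quasi} are uniform. Cover this set by nonoverlapping cubes of side $R^{-2}$.

Fix $\xi\ne\eta$ in $\Z^d$. Consider a cube containing a matrix $G_0$ for which
$\xi,\eta\in\Omega_R$ and $|\xi+\eta|\ge R/2$; the other cubes do not contribute.
Write $G=G_0+R^{-2}G'$. Since $M=2$, the Taylor expansions in $\cT_\xi$ are exact.
So the system \eqref{fix} for $G$, at $s=1$ and $\tau=0$, is equivalent to the one
for $G_0$ with
\[
v(x,\xi)=V(x)+R^{-2}\,\xi\cdot G'\xi\ .
\]
This symbol satisfies \eqref{vbound} for all complex $G'$ in a fixed bounded set,
and \eqref{vbound} is the only property of $v$ used in Lemma \ref{contr}. By
\eqref{small} and uniqueness, the two systems give the same $Z_N(\xi)$ whenever
$\xi$ belongs to the set $\Omega_R$ of $G$. The same is true for $\eta$.

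We now work with the system for $G_0$, whose solution is holomorphic in $G'$. We
have $\partial_sy_\xi(0,0)=\langle v(\cdot,\xi)\rangle$ and $\Theta=S$. Thus
\eqref{lip}, the Cauchy estimates in $s$ and \eqref{eps} give
\[
Z_N(\xi)-Z_N(\eta)=(\xi-\eta)\cdot G(\xi+\eta)+O(\kappa/S)\ ,\qquad
\kappa/S=o(|\xi-\eta|/R)\ .
\]
The remainder is holomorphic in $G'$, so its derivatives obey the same bound. The
derivative of the first term with respect to a suitable entry of the symmetric
matrix $G'$ is a constant of modulus
\[
\gtrsim R^{-2}|\xi-\eta|\,|\xi+\eta|\gtrsim|\xi-\eta|/R\ .
\]
Hence $\re(Z_N(\xi)-Z_N(\eta))$ is monotone in that entry, with slope of modulus
$\gtrsim1/R$. It follows that \eqref{sepeq} fails on a fraction $O(R^{1-A})$ of the
cube. Summing over the cubes and over the $O(R^{2d})$ pairs, we find a set of
matrices of measure $O(R^{2d+1-A})$. This is summable over dyadic $R$, and the
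Borel--Cantelli lemma concludes the proof.
\qed

\end{document}
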